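\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}

\title{Two dimensional cloaking and non-local boundary conditions: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ideal invisibility cloak has singular material parameters and is usually studied as a limit of nonsingular cloaks. For the two dimensional Helmholtz equation with a source in the cloaked disc, Lassas and Zhou showed that the limiting wave vanishes outside the disc and satisfies a non-local condition on its boundary.

We give a short and elementary proof of their theorem. The one dimensional maximum principle bounds the high angular modes by a summable sequence that does not depend on the truncation. In each fixed mode, the cloak acts as a Robin boundary condition whose coefficient tends to the order of the mode. The theorem then follows by dominated convergence, and the convergence is uniform up to the inner side of the interface.
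\end{abstract}

\section{Introduction}

Cloaking by transformation optics hides a region by blowing up a point and pushing the material parameters forward. It was introduced for electrostatics in \cite{GLU} and for electromagnetic waves in \cite{PSS}; see also \cite{Le}. The resulting medium is singular on the boundary of the hidden region, so one must decide what the waves do there. In three dimensions, finite energy solutions of the Helmholtz equation satisfy a Neumann condition on the inner side of this boundary \cite{GKLU}. Alternatively, one can remove the singularity and pass to a limit, as in \cite{KSVW,KOVW} and the survey \cite{NV}.

In two dimensions the limiting condition is non-local. Lassas and Zhou \cite[Theorem 3.2]{LZ} proved this for a homogeneous disc containing a source. They solve a $3\times3$ linear system in each angular mode and expand its solution asymptotically. To sum the modes they use an energy estimate, compact Sobolev embeddings, lower semicontinuity, removability of a point for $H^1$, and trace theorems. Nguyen \cite{Ng} treated the problem in the whole plane by rescaling, low frequency exterior estimates and compactness, and described the limit by a transmission problem in a weighted Sobolev space. He allows variable anisotropic media in the cloaked region and obtains a rate of convergence outside it. We do not consider these extensions.

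In this paper we prove the theorem of Lassas and Zhou, stated as Theorem \ref{thm:main}, from two facts about ordinary differential equations. First, the high modes obey a maximum principle across the interface. This gives a pointwise bound that can be summed at once, and it replaces the energy estimate and all the Sobolev space arguments built on it. Second, a fixed mode sees the cloak through a single number, the logarithmic derivative of the exterior solution. Its limit is the symbol of the non-local operator, so there is no linear system to expand and no separate argument for the radial mode.

The separation of variables, the distinction between fixed and high modes, and the use of a free space solution for the source are taken from \cite{LZ}. The maximum principle is classical \cite{PW}, and so is the replacement of an exterior region by its Dirichlet-to-Neumann map \cite{KG}. The contribution here is their use to shorten the proof. Apart from them, we need only interior elliptic regularity, the Fredholm alternative, and the leading behavior of Bessel functions at zero.

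Section \ref{sec:ideal} recalls the ideal cloak. Section \ref{sec:approx} describes its truncation and contains the two lemmas and the theorem.

\section{Perfect acoustic cloaking}\label{sec:ideal}

Let $B_r\subset\R^2$ be the open disc of radius $r$ centered at the origin, and let $\Sigma=\p B_1$. The cloak is built from the map
\[
F(y)=\Big(1+\frac{|y|}2\Big)\frac y{|y|}\quad\text{for }0<|y|\le2,\qquad F(y)=y\quad\text{for }|y|>2.
\]
For $x=F(y)$ we write $r=|x|$ and $s=|y|$, and $\theta$ is the common polar angle. The push-forward of the homogeneous medium $(I,1)$ by $F$ is
\begin{equation}\label{eq:ideal}
\sigma=\frac{r-1}{r}\,\Pi+\frac r{r-1}\,(I-\Pi),\qquad \lambda=\frac r{4(r-1)},\qquad 1<r<2,
\end{equation}
where $\Pi$ is the projection on the radial direction, and $(\sigma,\lambda)=(I,1)$ for $r>2$. In the variable $y$, the operator $\lambda\nabla\cdot\sigma\nabla$ is the Laplacian, and the radial flux is
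\begin{equation}\label{eq:flux}
r\,e_r\cdot\sigma\nabla u=s\,\p_s(u\circ F).
\end{equation}
Both facts follow from \eqref{eq:ideal} on substituting $s=2(r-1)$.

\section{Nonsingular approximate cloaking with interior sources}\label{sec:approx}

Fix positive constants $\sigma_a,\lambda_a,\omega$, and put $\kappa=(\sigma_a\lambda_a)^{-1/2}$ and $k=\kappa\omega$. For $1<R<2$ let $\rho=2(R-1)$ and
\[
(\sigma_R,\lambda_R)=\begin{cases}(\sigma,\lambda)&\text{for }r>R,\\ (\sigma_aI,\lambda_a)&\text{for }r\le R.\end{cases}
\]
Given $p\in C_0^\infty(B_{R_0})$ with $0<R_0<1$, we consider weak solutions of
\begin{equation}\label{eq:problem}
(\lambda_R\nabla\cdot\sigma_R\nabla+\omega^2)u_R=p\quad\text{in }B_3,\qquad u_R\in H^1_0(B_3).
\end{equation}

Write $g_n=\frac1{2\pi}\int_0^{2\pi}g\,e^{-in\theta}\,d\theta$ for the angular Fourier coefficients of a function $g$. Let $v^-_{R,n}(r)$, $0\le r\le R$, be the coefficients of $u_R$, and let $v^+_{R,n}(s)$, $\rho\le s\le3$, be those of $u_R\circ F$. Set
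\[
L_ng(t)=g''(t)+t^{-1}g'(t)-n^2t^{-2}g(t).
\]
By \eqref{eq:flux} and the continuity of the solution and its flux, $v^\pm=v^\pm_{R,n}$ satisfy
\begin{align}
&(L_n+k^2)v^-=\kappa^2p_n\quad\text{on }(0,R],\qquad v^-(0)=0\ \text{ if }n\ne0,\label{eq:in}\\
&(L_n+\omega^2)v^+=0\quad\text{on }[\rho,3],\qquad v^+(3)=0,\label{eq:out}\\
&v^-(R)=v^+(\rho),\qquad \sigma_aR\,(v^-)'(R)=\rho\,(v^+)'(\rho).\label{eq:trans}
\end{align}
Solutions of these linear equations are smooth on $(0,R]$ and $[\rho,3]$. We also require $v^-$ to be continuous at $0$. This and the condition at $0$ in \eqref{eq:in} hold because $u_R$ is smooth in $B_R$.

We call $\omega$ \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
\sigma_ak\,J_m'(k)+mJ_m(k)\ne0\quad\text{and}\quad J_m(3\omega)\ne0\qquad\text{for }m=0,1,2,\dots
\end{equation}

One coefficient needs comment. In \cite{LZ} the flux condition \eqref{eq:trans} is written with $\kappa$ in place of $\sigma_a$, and $\kappa$ is carried into the non-resonance condition and the limiting boundary condition. The transmission problem solved there is exactly \eqref{eq:in}--\eqref{eq:trans} for the medium $(\sigma_a,\lambda_a)=(\kappa,\kappa^{-3})$. The theorem of \cite{LZ} is therefore the case $\sigma_a=\kappa$ of Theorem \ref{thm:main}. For other media the coefficient has to be $\sigma_a$, as we check at the end of the paper.

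\subsection{A maximum principle for the high modes}

\begin{lemma}\label{lem:high}
Let $|n|>N:=3\max(\omega,k)$ and $1<R<2$. Every solution of \eqref{eq:in}--\eqref{eq:trans} satisfies
\[
|v^\pm|\le 8\kappa^2n^{-2}\,\|p_n\|_\infty .
\]
\end{lemma}

\begin{proof}
Join the intervals $[0,R]$ and $[\rho,3]$ by identifying $R$ with $\rho$. Then $v^-$ and $v^+$ form one continuous function $v$, which vanishes at both ends. Suppose that $M=\max|v|>0$. After multiplying $v$ and $p_n$ by a constant of modulus one and taking real parts, we may assume that $v$ is real and attains its maximum $M$ at a point $t$ other than the two ends.

At this point $v'=0$ and $v''\le0$. This remains true, with one-sided derivatives, if $t$ is the junction: there $(v^-)'(R)\ge0\ge(v^+)'(\rho)$, so both derivatives vanish by \eqref{eq:trans}.

If $t$ lay in the outer interval $[\rho,3)$, then \eqref{eq:out} would give $v''(t)=(n^2t^{-2}-\omega^2)M>0$. Hence $t$ lies in the inner interval $(0,R)$, and \eqref{eq:in} gives
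\[
\kappa^2\|p_n\|_\infty\ge v''(t)-\kappa^2p_n(t)=\Big(\frac{n^2}{t^2}-k^2\Big)M\ge\Big(\frac14-\frac19\Big)n^2M\ge\frac{n^2M}8.\qedhere
\]
\end{proof}

\subsection{The non-local boundary condition at non-resonant frequencies}

For each integer $m\ge0$, the Bessel function $J_m$ is entire, and the Bessel function of the second kind satisfies
\begin{equation}\label{eq:Y}
|Y_m(z)|\to\infty,\qquad \frac{zY_m'(z)}{Y_m(z)}\to-m\qquad\text{as }z\to0^+.
\end{equation}
This follows from $Y_0(z)\sim\frac2\pi\log z$, from $Y_m(z)\sim-\frac{(m-1)!}{\pi}(2/z)^m$ for $m\ge1$, and from $zY_m'=mY_m-zY_{m+1}$; see \cite[9.1.8, 9.1.9, 9.1.27]{AS}.

\begin{lemma}\label{lem:fixed}
Assume \eqref{eq:nonres} and fix $n\in\Z$. For $R$ close to $1$, the system \eqref{eq:in}--\eqref{eq:trans} has exactly one solution. As $R\to1^+$, $v^+_{R,n}\to0$ uniformly on $[\delta,3]$ for every $\delta>0$, and $v^-_{R,n}$ converges uniformly on $[0,1]$ to a function $U_n$ with
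\begin{equation}\label{eq:Un}
(L_n+k^2)U_n=\kappa^2p_n\quad\text{on }(0,1],\qquad \sigma_aU_n'(1)+|n|\,U_n(1)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=|n|$. The solutions of \eqref{eq:out} are the multiples of
\[
\psi(s)=J_m(3\omega)Y_m(\omega s)-Y_m(3\omega)J_m(\omega s).
\]
Since $J_m(3\omega)\ne0$, \eqref{eq:Y} shows that $|\psi(\rho)|\to\infty$ and $\mu(\rho):=-\rho\psi'(\rho)/\psi(\rho)\to m$ as $\rho\to0$. For small $\rho$, the conditions \eqref{eq:out} and \eqref{eq:trans} are thus equivalent to
\begin{equation}\label{eq:robin}
v^+(s)=v^-(R)\,\frac{\psi(s)}{\psi(\rho)},\qquad T_Rv^-:=\sigma_aR\,(v^-)'(R)+\mu(\rho)\,v^-(R)=0.
\end{equation}
For any fixed function $g$ that is $C^1$ near $1$, we have $T_Rg\to T_1g:=\sigma_ag'(1)+mg(1)$.

Let $w$ be the convolution of $\kappa^2p$ with the fundamental solution $\frac14Y_0(k|x|)$. It is smooth and solves $(\nabla^2+k^2)w=\kappa^2p$ in $\R^2$. The solutions of \eqref{eq:in} are then $w_n+aj$, where $a\in\mathbb C$ and $j(r)=J_m(kr)$. By \eqref{eq:nonres}, $T_1j\ne0$. So for $R$ close to $1$ the Robin condition in \eqref{eq:robin} determines $a$, and
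\[
v^-_{R,n}=w_n-\frac{T_Rw_n}{T_Rj}\,j\ \longrightarrow\ U_n:=w_n-\frac{T_1w_n}{T_1j}\,j.
\]
The convergence is uniform on $[0,1]$, and $U_n$ satisfies \eqref{eq:Un}. Finally, $v^-_{R,n}(R)$ stays bounded while $|\psi(\rho)|\to\infty$, so \eqref{eq:robin} gives the claim about $v^+_{R,n}$.
\end{proof}

It remains to sum the modes. Below, $(-\p_\theta^2)^{1/2}$ is the operator that multiplies the $n$th Fourier coefficient by $|n|$.

\begin{theorem}\label{thm:main}
Let $\omega$ satisfy \eqref{eq:nonres}, and let $p\in C_0^\infty(B_{R_0})$ with $R_0<1$. For $R$ close to $1$, problem \eqref{eq:problem} has a unique solution $u_R$. As $R\to1^+$, $u_R$ converges to a function $u_1$, uniformly on $\overline{B_1}$ and on compact subsets of $\overline{B_3}\setminus\overline{B_1}$. The restriction of $u_1$ to $\overline{B_1}$ is $C^1$, and
\begin{align}
(\nabla^2+\kappa^2\omega^2)u_1&=\kappa^2p&&\text{in }B_1,\label{eq:lim1}\\
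\sigma_a\p_ru_1+(-\p_\theta^2)^{1/2}u_1&=0&&\text{on }\Sigma,\text{ from inside},\label{eq:lim2}\\
u_1&=0&&\text{in }\overline{B_3}\setminus\overline{B_1}.\label{eq:lim3}
\end{align}
\end{theorem}

\begin{proof}
Take $R$ so close to $1$ that Lemma \ref{lem:fixed} applies to the finitely many $n$ with $|n|\le N$. If $p=0$, these modes vanish by that lemma, and all others vanish by Lemma \ref{lem:high}. So solutions of \eqref{eq:problem} are unique. For fixed $R$ this is a uniformly elliptic Dirichlet problem with bounded coefficients, so uniqueness implies existence by the Fredholm alternative \cite[Section 6.2.3]{Ev}.

For $|n|>N$, Lemma \ref{lem:high} bounds $v^\pm_{R,n}$, and hence also $U_n$, by $8\kappa^2n^{-2}\|p\|_\infty$. This bound is summable and independent of $R$. Define $u_1=\sum_nU_n(r)e^{in\theta}$ on $\overline{B_1}$ and $u_1=0$ elsewhere. By Lemma \ref{lem:fixed} and dominated convergence for series,
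\[
\sup_{|x|\le1}|u_R-u_1|\le\sum_{n\in\Z}\sup_{[0,1]}|v^-_{R,n}-U_n|\to0,\qquad
\sup_{1+\delta\le|x|\le3}|u_R|\le\sum_{n\in\Z}\sup_{[\delta,3]}|v^+_{R,n}|\to0
\]
for every $\delta\in(0,1)$. This proves the convergence and \eqref{eq:lim3}. Every $u_R$ satisfies \eqref{eq:lim1}, so the uniform limit $u_1$ satisfies it in the sense of distributions and is smooth in $B_1$.

On $[R_0,1]$, \eqref{eq:Un} reads $(rU_n')'=(n^2/r-k^2r)U_n$ with $U_n'(1)=-|n|U_n(1)/\sigma_a$. Integrating from $r=1$ and using Lemma \ref{lem:high}, we get for $|n|>N$
\[
\sup_{[R_0,1]}\big(|U_n'|+|nU_n|\big)\le Cn^2\sup_{[0,1]}|U_n|\le 8C\kappa^2\|p_n\|_\infty\le8C\kappa^2n^{-2}\|\p_\theta^2p\|_\infty,
\]
with $C$ independent of $n$. So $\p_r$, $\p_\theta$ and $(-\p_\theta^2)^{1/2}$ can be applied to the series for $u_1$ term by term on $R_0\le r\le1$. Thus $u_1$ is $C^1$ up to $\Sigma$, and \eqref{eq:lim2} is the sum of the boundary conditions in \eqref{eq:Un}.
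\end{proof}

We end by checking that $\sigma_a$ cannot be replaced by $\kappa$ in \eqref{eq:lim2} when the two differ. If both conditions held, then $U_1(1)=U_1'(1)=0$, and Green's formula would give $\int_0^1p_1(r)J_1(kr)\,r\,dr=0$. This fails for $p=\chi(r)J_1(kr)e^{i\theta}$ whenever $\chi\in C_0^\infty((0,R_0))$ is nonnegative and not identically zero.

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical Functions}, National Bureau of Standards, Washington, 1964.

\bibitem{Ev} L. C. Evans, {\it Partial Differential Equations}, 2nd ed., Amer. Math. Soc., Providence, RI, 2010.

\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas and G. Uhlmann, Full-wave invisibility of active devices at all frequencies, {\it Comm. Math. Phys.} {\bf 275} (2007), 749--789.

\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, On nonuniqueness for Calder\'on's inverse problem, {\it Math. Res. Lett.} {\bf 10} (2003), 685--693.

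\bibitem{KG} J. B. Keller and D. Givoli, Exact non-reflecting boundary conditions, {\it J. Comput. Phys.} {\bf 82} (1989), 172--192.

\bibitem{KOVW} R. Kohn, D. Onofrei, M. Vogelius and M. Weinstein, Cloaking via change of variables for the Helmholtz equation, {\it Comm. Pure Appl. Math.} {\bf 63} (2010), 973--1016.

\bibitem{KSVW} R. Kohn, H. Shen, M. Vogelius and M. Weinstein, Cloaking via change of variables in electric impedance tomography, {\it Inverse Problems} {\bf 24} (2008), 015016.

\bibitem{LZ} M. Lassas and T. Zhou, Two dimensional invisibility cloaking for Helmholtz equation and non-local boundary conditions, arXiv:1011.2230 (2010).

\bibitem{Le} U. Leonhardt, Optical conformal mapping, {\it Science} {\bf 312} (2006), 1777--1780.

\bibitem{Ng} H.-M. Nguyen, Approximate cloaking for the Helmholtz equation via transformation optics and consequences for perfect cloaking, {\it Comm. Pure Appl. Math.} {\bf 65} (2012), 155--186; arXiv:1109.6583.

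\bibitem{NV} H.-M. Nguyen and M. Vogelius, Approximate cloaking using transformation optics for acoustic and electromagnetic waves, arXiv:1901.09621 (2019).

\bibitem{PSS} J. B. Pendry, D. Schurig and D. R. Smith, Controlling electromagnetic fields, {\it Science} {\bf 312} (2006), 1780--1782.

\bibitem{PW} M. H. Protter and H. F. Weinberger, {\it Maximum Principles in Differential Equations}, Prentice-Hall, Englewood Cliffs, NJ, 1967.

\end{thebibliography}

\end{document}
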